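\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{openproblem}{Open problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hei}{\mathbf{H}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\dualprod}[2]{\langle {#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert {#1}\rvert}
\newcommand{\Norm}[1]{\lVert {#1}\rVert}
\newcommand{\Mass}[1]{\lVert {#1}\rVert_{\mathcal{M}}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title[Sharp Bourgain--Brezis estimates]{Sharp Bourgain--Brezis estimates on groups of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constant and all the extremals of the Bourgain--Brezis estimate in the critical Hilbertian Sobolev space, on every group of Heisenberg type except three. The extremals are horizontal circles, and horizontal spheres for currents of higher dimension. On the first Heisenberg group, which has no such circles, we prove a sharp estimate for a CR covariant norm. Its extremals are the lifts of Bernoulli's lemniscate.
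\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Although $W^{1,n}(\R^n)$ contains unbounded functions, every divergence-free vector field $F$ on $\R^n$ satisfies the inequality of Bourgain and Brezis \cite{BB2004,BB2007}
\begin{equation}
\label{ineqBB}
 \Bigl\lvert\int_{\R^n} \varphi \cdot F \Bigr\rvert \le C \Norm{F}_{\Leb^1} \Norm{\nabla \varphi}_{\Leb^n}\;.
\end{equation}
One may take for $F$ the tangent measure of a closed curve, and when $n=2$ the optimal form of \eqref{ineqBB} is the isoperimetric inequality. The question of optimal constants and extremal curves in higher dimension was raised by Brezis and Van Schaftingen \cite{BVS}. The planar inequality also has a Hilbertian generalization, with $\Norm{(-\Delta)^{n/4}\varphi}_{\Leb^2}$ on the right-hand side, which has been studied by Maz'ya \cite{Mazya} and Ars\'enio \cite{Arsenio}. For closed curves, its optimal form amounts to the isoperimetric inequality of Banchoff and Pohl \cite{BanchoffPohl}.

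Chanillo and Van Schaftingen \cite{CVS} proved that \eqref{ineqBB} holds on all stratified groups. Their work was followed by stronger and more general subelliptic estimates \cite{WangYung,BFP,Curca,VSY}, all with unspecified constants. As far as we know, neither an optimal constant nor an extremal divergence-free field has been identified on any noncommutative group. In this paper we obtain both, in the Hilbertian scale.

A group of Heisenberg type \cite{Kaplan} is a Euclidean space $G=V_1\oplus V_2$, with $\dim V_1=m$ and $\dim V_2=d\ge 1$, endowed with the product
\[
 (x,z)(x',z')=\bigl(x+x',z+z'+\tfrac12[x,x']\bigr)\;.
\]
Here the bracket $V_1\times V_1\to V_2$ is bilinear and skew-symmetric, and the maps defined by $J_\lambda x\cdot x'=\lambda\cdot[x,x']$ satisfy $J_\lambda^2=-\abs{\lambda}^2 I$ for every $\lambda\in V_2$. The Heisenberg group $\Hei^n$ corresponds to $m=2n$ and $d=1$. We write $e$ for the identity, $\delta_r(x,z)=(rx,r^2z)$ for the dilations and $Q=m+2d$ for the homogeneous dimension, and we use Lebesgue measure as Haar measure. An orthonormal basis $Y_1,\dotsc,Y_m$ of $V_1$, viewed as left-invariant vector fields, defines $\Delta_b=\sum_j Y_j^2$. For $s>0$ we set
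\[
 \Norm{\varphi}_{s}=\Norm{(-\Delta_b)^{s/2}\varphi}_{\Leb^2(G)}\;,\qquad
 \Norm{f}_{-s}=\sup\bigl\{\dualprod{f}{\varphi} : \varphi\in C^\infty_c,\ \Norm{\varphi}_s\le 1\bigr\}\;,
\]
where $\Delta_b$ acts on each component of a vector-valued function.

For $1\le k\le m$, a \emph{$k$-field} is a finite measure $F$ on $G$ with values in the Euclidean space $\bigwedge^k V_1$. Its total variation $\Mass{F}$ is its $\Leb^1$ norm when $F$ is a function. Its divergence is
\[
 \Div_b F=\sum_{j=1}^m \iota_j Y_jF\;,
\]
where $\iota_j$ is the interior product by $Y_j$. For $k=1$ this is the setting of \cite{CVS}. In general, integration over a compact oriented horizontal $k$-dimensional submanifold without boundary defines a divergence-free $k$-field. By a \emph{horizontal $k$-sphere} we mean the field obtained in this way from a left translate of a round sphere of a subspace $W\subset V_1$ with $\dim W=k+1$ and $[W,W]=\{0\}$.

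\begin{theorem}
\label{mainTheorem}
Let $G$ be a group of Heisenberg type. If $F$ is a divergence-free $k$-field and $\varphi\in C^\infty_c(G;\bigwedge^kV_1)$, then
\[
 \Bigl\lvert\int_G \varphi\cdot\dif F\Bigr\rvert\le A_k\Mass{F}\Norm{(-\Delta_b)^{Q/4}\varphi}_{\Leb^2(G)}\;,
\]
that is, $\Norm{F}_{-Q/2}\le A_k\Mass{F}$, where
\[
 A_k^2=\frac{1}{k\,\Gamma(Q/2)\,(2\pi)^d(4\pi)^{m/2}}\int_{\R^d}\Bigl(\frac{\abs{\lambda}}{\sinh\abs{\lambda}}\Bigr)^{m/2}\dif\lambda\;.
\]
For $F\neq 0$, one has $\Norm{F}_{-Q/2}= A_k\Mass{F}$ if and only if $F$ is a constant multiple of a horizontal $k$-sphere. Whenever $G$ contains such a sphere, $A_k$ is optimal, even among smooth compactly supported fields.
\end{theorem}

On $\Hei^n$ the constant is thus optimal in all the degrees $1\le k\le n-1$; for instance, $A_1^2=1/(192\pi)$ on $\Hei^2$. In any group of Heisenberg type, the vectors of $V_1$ that commute with a given nonzero vector of $V_1$ form a space of dimension $m-d$. Hence $A_1$ is optimal unless $m=d+1$. By Kaplan's classification \cite{Kaplan}, this excludes only $\Hei^1$ and its quaternionic and octonionic analogues, of dimensions $7$ and $15$.

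The proof is a calibration on $G\times G$, an idea that we take from H\'elein's proof of the planar isoperimetric inequality \cite{Helein} and from \cite{BanchoffPohl}. Bounded kernels are also the basis of the Euclidean estimates in \cite{Mazya,Arsenio}. The sharp Sobolev inequalities of Jerison and Lee \cite{JerisonLee} and of Frank and Lieb \cite{FrankLieb} rely on conformal invariance, which $(-\Delta_b)^{Q/4}$ does not have. We use instead the Fourier decomposition of the heat kernel along the centre. Each frequency determines a Hermitian structure on $V_1\otimes\C$, and its contribution to the calibration turns out to be a contraction for that structure.

A closed horizontal curve in $\Hei^1$ projects onto a plane curve of signed area zero, so the extremals there must look different. Let $T=[Y_1,Y_2]=\partial_z$, identify $x_1Y_1+x_2Y_2$ with $x_1+ix_2\in\C$, and let
\[
 P=(\Delta_b-2iT)(\Delta_b-4iT)\;.
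\]
This is one of the CR covariant operators of order $Q=4$ \cite{GoverGraham}. It satisfies $\frac19\Delta_b^2\le\abs{P}\le 15\Delta_b^2$, and therefore defines an equivalent norm on the critical space. Let $\Gamma_0$ be the closed horizontal curve
\[
 s\in\R\cup\{\infty\}\longmapsto\Bigl(\frac{s}{s^2+i},-\frac{1}{4(1+s^4)}\Bigr)\;.
\]
Its projection on $V_1$ is Bernoulli's lemniscate $(x_1^2+x_2^2)^2+x_1x_2=0$.

\begin{theorem}
\label{theoremLemniscate}
If $F$ is a divergence-free $1$-field on $\Hei^1$ and $\varphi\in C^\infty_c(\Hei^1;V_1)$, then
\[
 \Bigl\lvert\int_{\Hei^1} \varphi\cdot\dif F\Bigr\rvert\le \frac{1}{\sqrt{24\pi}}\Mass{F}\bigl\lVert\abs{P}^{1/2}\varphi\bigr\rVert_{\Leb^2(\Hei^1)}\;.
\]
For a given $F\ne0$, the constant cannot be lowered if and only if, up to a left translation, a rotation and a dilation, $F$ is a constant multiple of the tangent measure of $\Gamma_0$.
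\end{theorem}

These curves are the bounded $\R$-circles of complex hyperbolic geometry \cite{Goldman}. Matsumoto and O'Hara \cite{MatsumotoOHara} have recently used $\R$-circles to define an angle between two points of a Legendrian knot, in a cosine formula for a CR invariant knot energy. The kernel in our proof measures an angle of the same kind. The point of Theorem~\ref{theoremLemniscate} is that this kernel is a fundamental solution of $P$, and that the divergence condition removes the only negative part of the spectrum of $P$.

Our method is quadratic, and it leaves the following questions unanswered.

\begin{openproblem}
Are horizontal circles also extremal on $\Hei^n$, $n\ge2$, for the norm $\Norm{\nabla_b\varphi}_{\Leb^Q}$ of \cite{CVS}? What is the optimal constant in Theorem~\ref{mainTheorem} on $\Hei^n$ in the Legendrian degree $k=n$?
\end{openproblem}

Section~\ref{sectionHeat} contains the bound on the heat kernel, from which Theorem~\ref{mainTheorem} is deduced in section~\ref{sectionProof}. Theorem~\ref{theoremLemniscate} is proved in section~\ref{sectionFirst}. In section~\ref{sectionFurther} we show that $A_k$ is also the right constant for fields with nonzero divergence, and for the dual problem of finding bounded solutions.

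\section{Mixed derivatives of the heat kernel}
\label{sectionHeat}

Throughout the paper, $g=(x,z)$ and $h=(x',z')$ are two points of $G$, and
\[
 h^{-1}g=(u,\zeta)\;,\qquad u=x-x'\;,\qquad \zeta=z-z'-\tfrac12[x',x]\;.
\]
For $v\in V_1$, we write $\partial_v$ for the corresponding left-invariant derivative in $g$, and $\partial'_v$ for the one in $h$. For $v=Y_j$ we abbreviate them as $\partial_j$ and $\partial_j'$. If $u\ne0$, $S_u$ denotes the reflection of $V_1$ in the hyperplane $u^\perp$, as well as the isometry that it induces on the exterior algebra. We set $S_0=I$. Finally, $p_t$ is the convolution kernel of $e^{t\Delta_b}$.

\begin{lemma}
\label{lemmaHeat}
For $g,h\in G$ and $v,v'\in V_1$, let
\[
 K(v,v')=\int_0^\infty-\frac{\abs{u}^2}{2p_1(e)}\,\partial_v\partial'_{v'}\bigl[p_t(h^{-1}g)\bigr]\,t^{\frac Q2-1}\dif t\;.
\]
\begin{enumerate}[\upshape(i)]
\item The integral of the absolute value of the integrand is at most $3\abs{v}\abs{v'}$.
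\item The bilinear form $K$ has norm $\Norm{K}\le1$, and $\Norm{K}<1$ unless $u\ne0$ and $\zeta=0$.
\item If $u\neq0$, $\zeta=0$ and $u,v,v'$ commute, then $K(v,v')=-v\cdot S_uv'$.
\end{enumerate}
\end{lemma}

We shall use the classical formula (see for example \cite{Eldredge})
\[
 p_t(x,z)=\frac{1}{(2\pi)^d(4\pi)^{m/2}}\int_{V_2}e^{-i\lambda\cdot z-\frac14\abs{\lambda}\coth(t\abs{\lambda})\abs{x}^2}\Bigl(\frac{\abs{\lambda}}{\sinh(t\abs{\lambda})}\Bigr)^{m/2}\dif\lambda\;.
\]
It shows in particular that
\begin{equation}
\label{eqConstant}
 A_k^2=\frac{p_1(e)}{k\,\Gamma(Q/2)}\;.
\end{equation}
Let $\varpi$ be the probability measure on $V_2$ with density proportional to $(\abs{\lambda}/\sinh\abs{\lambda})^{m/2}$, and set
\[
 a_\lambda=\frac{\abs{\lambda}\coth\abs{\lambda}}{4}\;,\qquad
 \theta_\lambda=\frac{\tanh\abs{\lambda}}{\abs{\lambda}}\lambda\;,\qquad
 w_\lambda=\abs{u}^2+4i\,\theta_\lambda\cdot\zeta\;.
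\]
After the substitution of $\lambda/t$ for $\lambda$, the formula reads
\begin{equation}
\label{eqMixture}
 t^{Q/2}p_t(h^{-1}g)=p_1(e)\int_{V_2}e^{-a_\lambda w_\lambda/t}\dif\varpi(\lambda)\;.
\end{equation}
Since $\varpi$ decays exponentially, it can be differentiated under the integral sign.

\begin{proof}[Proof of Lemma~\ref{lemmaHeat}]
The integrand vanishes when $u=0$, so we assume that $u\ne0$. Fix $\lambda\neq 0$ and write $w=w_\lambda$ and $\theta=\theta_\lambda$. For $a,b\in V_1$, let
\[
 H(a,b)=a\cdot b-i\,\theta\cdot[a,b]\;,
\]
and extend $H$ to $V_1\otimes\C$, linearly in $a$ and antilinearly in $b$. This is the Hermitian form of the matrix $I-iJ_\theta$, whose eigenvalues are $1\pm\abs{\theta}$. Since $\abs{\theta}<1$, $H$ is an inner product. Moreover $H(a,a)=\abs{a}^2$ for every real vector $a$.

The group law gives
\[
 \partial_vu=v\;,\quad\partial_v\zeta=\tfrac12[u,v]\;,\qquad
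 \partial'_{v'}u=-v'\;,\quad\partial'_{v'}\zeta=\tfrac12[u,v']\;,
\]
and thus
\[
 \partial_vw=2H(v,u)\;,\qquad\partial'_{v'}w=-2H(u,v')\;,\qquad\partial_v\partial'_{v'}w=-2H(v,v')\;.
\]
For $s>0$ it follows that
\begin{equation}
\label{eqOneFrequency}
 -\tfrac12\abs{u}^2\partial_v\partial'_{v'}e^{-sw}=\abs{u}^2\bigl(2s^2H(v,u)H(u,v')-sH(v,v')\bigr)e^{-sw}\;.
\end{equation}
By the Cauchy--Schwarz inequality for $H$, the modulus of \eqref{eqOneFrequency} is at most
\[
 \bigl(2s^2\abs{u}^4+s\abs{u}^2\bigr)e^{-s\abs{u}^2}\abs{v}\abs{v'}\;,
\]
whose integral with respect to $\mathrm{d}s/s$ is $3\abs{v}\abs{v'}$. Taking $s=a_\lambda/t$ in \eqref{eqMixture}, we obtain (i), and we may exchange the integrations in $t$ and $\lambda$.

The integral of \eqref{eqOneFrequency} with respect to $\mathrm{d}s/s$ equals
\[
 \frac{\abs{u}^2}{w}H(Uv,v')\;,\qquad\text{where}\qquad Uv=\frac{2H(v,u)}{w}u-v\;.
\]
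The map $U$ is $-I$ on the $H$-orthogonal complement of $u$. Since $2H(u,u)=w+\bar w$, it also satisfies $Uu=(\bar w/w)u$. It is therefore unitary for $H$, and $\abs{H(Uv,v')}\le\abs{v}\abs{v'}$. Restoring the index $\lambda$, we have shown that
\[
 K(v,v')=\int_{V_2}\frac{\abs{u}^2}{w_\lambda}H_\lambda(U_\lambda v,v')\dif\varpi(\lambda)\;,
 \qquad
 \Norm{K}\le\int_{V_2}\frac{\abs{u}^2}{\abs{w_\lambda}}\dif\varpi(\lambda)\;.
\]
One has $\abs{w_\lambda}\ge\abs{u}^2$, with strict inequality for almost every $\lambda$ if $\zeta\ne0$. This proves (ii). Under the assumptions of (iii), $w_\lambda=\abs{u}^2$ and $H_\lambda$ agrees with the scalar product on $u,v,v'$, so that $H_\lambda(U_\lambda v,v')=-v\cdot S_uv'$ for every $\lambda$.
\end{proof}

\section{Proof of the sharp estimate}
\label{sectionProof}

We first express the dual norms by means of the heat kernel. Convolution is given by $(f\ast\psi)(g)=\int\psi(h^{-1}g)\dif f(h)$. The kernel $p_t$ is a Schwartz function with $p_t(g^{-1})=p_t(g)$ \cite{FollandSteinBook}. If $f$ is a finite measure, or a sum of left-invariant derivatives of finite measures, then $f\ast p_t\in\Leb^2(G)$. The spectral theorem provides a positive measure $\nu_f$ on $]0,\infty[$ such that
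\[
 \Norm{f\ast p_{t/2}}_{\Leb^2}^2=\int_0^\infty e^{-t\sigma}\dif\nu_f(\sigma)\;.
\]
Since $\Delta_b$ is injective on $\Leb^2(G)$ and $C^\infty_c(G)$ is a core for $(-\Delta_b)^{s/2}$ \cite{Folland},
\begin{equation}
\label{eqDualNorm}
 \Norm{f}_{-s}^2=\int_0^\infty\sigma^{-s}\dif\nu_f(\sigma)=\frac1{\Gamma(s)}\int_0^\infty\Norm{f\ast p_{t/2}}_{\Leb^2}^2\,t^{s-1}\dif t\;.
\end{equation}

For $a\in V_1$, let $\varepsilon_a$ be the exterior product by $a$ and let $\iota_a$ be its adjoint. We write $\varepsilon_j=\varepsilon_{Y_j}$ and $d_b\omega=\sum_j\varepsilon_jY_j\omega$, so that
\[
 \dualprod{\Div_bF}{\omega}=-\int_Gd_b\omega\cdot\dif F\;.
\]
We use this formula as a definition for every smooth $\omega$ that is bounded together with its derivatives $Y_j\omega$. Multiplying by dilated cutoff functions, one sees that it gives $0$ for all these $\omega$ when $F$ is divergence-free. We also write $F=\tau\abs{F}$, with $\tau$ a Borel function and $\abs{\tau}=1$.

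\begin{lemma}
\label{lemmaIdentity}
There is a Schwartz function $\psi$ on $G$, with values in the linear maps from $\bigwedge^kV_1$ to $\bigwedge^{k-1}V_1$, such that for every $k$-field $F$ and $t>0$,
\begin{multline*}
 \Norm{F\ast p_{t/2}}_{\Leb^2}^2=\sqrt t\,\dualprod{\Div_bF}{F\ast\psi_t}\\
 -\frac1{2k^2}\sum_{i,j=1}^m\iint\abs{u}^2\partial_i\partial'_j\bigl[p_t(h^{-1}g)\bigr]\;\iota_i\tau(g)\cdot S_u\iota_j\tau(h)\dif\abs{F}(g)\dif\abs{F}(h)\;,
\end{multline*}
where $\psi_t=t^{-Q/2}\psi\circ\delta_{t^{-1/2}}$.
\end{lemma}

\begin{proof}
The endomorphism
\[
 \Xi=\abs{u}^2S_u=\abs{u}^2I-2\varepsilon_u\iota_u
\]
of $\bigwedge^{k-1}V_1$ is a quadratic polynomial in $u$, and
\[
 \partial_i\partial'_j\Xi=-2(Y_i\cdot Y_j)I+2(\varepsilon_i\iota_j+\varepsilon_j\iota_i)\;.
\]
One has $\varepsilon_i^2=0$ and, on $\bigwedge^kV_1$,
\[
 \sum_i\varepsilon_i\iota_i=kI\;,\qquad
 \sum_{i,j}\varepsilon_i\varepsilon_j\iota_i\iota_j=-\sum_{i,j}\varepsilon_i(\varepsilon_j\iota_j)\iota_i=-k(k-1)I\;.
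\]
Hence $\sum_{i,j}\varepsilon_i(\partial_i\partial'_j\Xi)\iota_j=-2k^2I$ on $\bigwedge^kV_1$. Write $p=p_t(h^{-1}g)$. As $\partial_i$ and $\partial_j'$ act on different variables, they commute, and
\[
 p\,\partial_i\partial'_j\Xi=(\partial_i\partial'_jp)\,\Xi+\partial_i(p\,\partial'_j\Xi)-\partial'_j\bigl((\partial_ip)\,\Xi\bigr)\;.
\]
Composing with $\varepsilon_i$ and $\iota_j$ and summing, we get
\[
 -2k^2pI=\sum_{i,j}(\partial_i\partial'_jp)\,\varepsilon_i\Xi\iota_j+\sum_i\varepsilon_i\partial_iM-\sum_j(\partial'_jM')\iota_j\;,
\]
with $M=\sum_jp\,(\partial'_j\Xi)\iota_j$ and $M'=\sum_i(\partial_ip)\,\varepsilon_i\Xi$.

Apply this identity to $\tau(h)$, take the scalar product with $\tau(g)$, and integrate with respect to $\abs{F}\otimes\abs{F}$. The left-hand side gives $-2k^2\Norm{F\ast p_{t/2}}_{\Leb^2}^2$, and the first sum gives the double integrals of the statement. The remaining two terms give
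\[
 -\Bigl\langle\Div_bF,\int M(\cdot,h)\dif F(h)\Bigr\rangle+\Bigl\langle\Div_bF,\int M'(g,\cdot)^{\mathsf T}\dif F(g)\Bigr\rangle\;.
\]
By homogeneity, both $M(g,h)$ and $M'(h,g)^{\mathsf T}$ have the form $\sqrt t\,\psi_t(h^{-1}g)$ for some Schwartz function $\psi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainTheorem}]
Let $F$ be divergence-free. We insert Lemma~\ref{lemmaIdentity} in \eqref{eqDualNorm}. Fubini's theorem applies by Lemma~\ref{lemmaHeat}~(i), and in view of \eqref{eqConstant} it yields the exact formula
\begin{equation}
\label{eqExact}
 \Norm{F}_{-Q/2}^2=A_k^2\iint\kappa(g,h)\dif\abs{F}(g)\dif\abs{F}(h)\;,
\end{equation}
where
\[
 \kappa(g,h)=\frac1k\sum_{i,j=1}^mK(Y_i,Y_j)\;\iota_i\tau(g)\cdot S_u\iota_j\tau(h)\;.
\]
Since $S_u$ is an isometry and $\sum_i\abs{\iota_i\tau}^2=k$, Lemma~\ref{lemmaHeat}~(ii) gives
\begin{equation}
\label{ineqKappa}
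 \abs{\kappa}\le\Norm{K}\le1\;.
\end{equation}
This proves the inequality.

Next, let $W\subset V_1$ be a subspace with $[W,W]=\{0\}$, viewed as an abelian subgroup of $G$. Assume that $x\ne x'$ lie in $W$ and that $\tau(x),\tau(x')\in\bigwedge^kW$. The function $\kappa$ does not depend on the orthonormal basis, so we may assume that the first vectors $Y_j$ form a basis of $W$; only those contribute. Lemma~\ref{lemmaHeat}~(iii) and the identity $\sum_j\varepsilon_{S_uY_j}S_u\iota_j=kS_u$ then show that
\begin{equation}
\label{eqKappaFlat}
 \kappa(x,x')=-\tau(x)\cdot S_{x-x'}\tau(x')\;.
\end{equation}
On a round sphere centred at the origin, the reflection $S_{x-x'}$ exchanges $x$ and $x'$ and reverses the orientation. Thus $\kappa=1$ off the diagonal, and horizontal spheres give equality. If $F$ is such a sphere and $\eta_r\in C^\infty_c(G)$ is a nonnegative approximate identity, then $\eta_r\ast F$ is smooth, compactly supported and divergence-free, and its $\Leb^1$ norm is at most $\Mass{F}$. As the dual norm is weakly lower semicontinuous, $A_k$ is optimal among smooth fields.

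Conversely, assume that $F\ne0$ gives equality. By \eqref{eqExact} and \eqref{ineqKappa}, $\kappa=\Norm{K}=1$ for almost every pair. By Lemma~\ref{lemmaHeat}~(ii) and continuity, $\zeta=0$ for all $g,h\in\supp F$. After a left translation, $e\in\supp F$. Then $\supp F\subset V_1$, and its elements commute with each other. Let $W$ be their linear span. If $a\in V_1$ is orthogonal to $W$ and $\eta\in C^\infty_c(G;\bigwedge^{k-1}V_1)$, then $d_b((a\cdot x)\eta)=a\wedge\eta$ on $W$, so that $\iota_aF=0$. Hence $F$ takes its values in $\bigwedge^kW$, and it is a current without boundary in the Euclidean space $W$. By \eqref{eqKappaFlat},
\begin{equation}
\label{eqReflection}
 \tau(x)=-S_{x-x'}\tau(x')\qquad\text{for almost every pair $(x,x')$.}
\end{equation}

By Fubini's theorem and a translation in $W$, we may assume that $\tau(x)=-S_x\xi$ almost everywhere, for a fixed unit $k$-vector $\xi$. Let $x^*=x/\abs{x}^2$. For distinct nonzero $x$ and $x'$,
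\[
 S_xS_{x-x'}S_{x'}=S_{x^*-x'^*}\;.
\]
Indeed, it suffices to check this in a plane containing $x$ and $x'$, where it is immediate from the complex formula $S_av=-(a/\bar a)\bar v$. Thus \eqref{eqReflection} becomes $S_{x^*-x'^*}\xi=-\xi$, that is,
\[
 (x^*-x'^*)\wedge\xi=0\;.
\]
By continuity this holds for all nonzero $x,x'\in\supp F$. The vectors $a$ such that $a\wedge\xi=0$ form a space of dimension at most $k$. Therefore the inversion maps $\supp F\setminus\{0\}$ into an affine $k$-plane, and $\supp F$ is contained in a $k$-plane or in a round $k$-sphere of $W$.

The constancy theorem \cite[4.1.31]{Federer} states that a $k$-current of locally finite mass and without boundary, supported in a connected, oriented and properly embedded $k$-dimensional submanifold, is a constant multiple of that submanifold. Since $0<\Mass{F}<\infty$, the plane is excluded, and $F$ is a multiple of a horizontal sphere.
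\end{proof}

\section{The first Heisenberg group}
\label{sectionFirst}

In this section $G=\Hei^1=\C\times\R$, with $[x,x']=\operatorname{Im}(\bar xx')$. A $1$-field $F_1Y_1+F_2Y_2$ is identified with the complex measure $F=F_1+iF_2$. We set
\[
 w(g)=\abs{x}^2+4iz\;,\qquad E=\Bigl(\frac{w}{\abs{w}}\Bigr)^3=w^{3/2}\,\bar w^{-3/2}\;,
\]
with principal branches; note that $\operatorname{Re}w\ge0$. We denote by $\Norm{F}_*$ the norm dual to $\lVert\abs{P}^{1/2}\varphi\rVert_{\Leb^2}$. The analogue of \eqref{eqExact} is the following.

\begin{lemma}
\label{lemmaCR}
If $F$ is a divergence-free $1$-field on $\Hei^1$, then $F$ has no atoms and
\[
 24\pi\Norm{F}_*^2=\iint E(h^{-1}g)\dif F(h)\dif\bar F(g)\;.
\]
\end{lemma}

Let $Z=Y_1-iY_2$ and $\mathcal L_\gamma=-\Delta_b+i\gamma T$. Then $P=\mathcal L_2\mathcal L_4$, and
\begin{equation}
\label{eqCommutation}
 \bar ZZ=-\mathcal L_1\;,\qquad[Z,\bar Z]=2iT\;,\qquad\mathcal L_1Z=Z\mathcal L_3\;.
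\end{equation}
From $Zw=4\bar x$ and $\bar Zw=0$ one obtains, away from $e$,
\begin{equation}
\label{eqPowers}
 \mathcal L_\gamma(w^a\bar w^b)=-4a(1+\gamma+2b)\,w^{a-1}\bar w^b-4b(1-\gamma+2a)\,w^a\bar w^{b-1}\;.
\end{equation}
We need two classical facts. The first is the fundamental solution of Folland and Stein \cite{FollandStein}, which in our normalization reads
\begin{equation}
\label{eqFollandStein}
 \mathcal L_\gamma\bigl(w^{\frac{\gamma-1}2}\,\bar w^{-\frac{\gamma+1}2}\bigr)=\frac{2\pi^2}{\Gamma(\frac{1+\gamma}2)\Gamma(\frac{1-\gamma}2)}\,\boldsymbol\delta=2\pi\cos\Bigl(\frac{\pi\gamma}2\Bigr)\boldsymbol\delta\;,
\end{equation}
where $\boldsymbol\delta$ is the Dirac mass at $e$. The second is that the joint spectral measure of $(-\Delta_b,iT)$ on $\Leb^2(\Hei^1)$ is carried by the points $(\sigma,\lambda)$ with $\lambda\ne0$ and $\sigma=(2j+1)\abs{\lambda}$, $j=0,1,\dotsc$ \cite{Strichartz}. At these points $P$ takes the values
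\[
 P(\sigma,\lambda)=\begin{cases}(2j+3)(2j+5)\lambda^2&\text{if $\lambda>0$,}\\(2j-1)(2j-3)\lambda^2&\text{if $\lambda<0$.}\end{cases}
\]
This gives the bounds $\frac19\Delta_b^2\le\abs{P}\le15\Delta_b^2$. It also shows that $P$ is positive except on the ray $j=1$, $\lambda<0$, which corresponds to the kernel of $\mathcal L_3$.

\begin{proof}[Proof of Lemma~\ref{lemmaCR}]
The divergence condition states that
\begin{equation}
\label{eqDivComplex}
 \int Z\eta\dif F+\int\bar Z\eta\dif\bar F=0
\end{equation}
for every smooth complex function $\eta$ that is bounded together with $Y_1\eta$ and $Y_2\eta$. Apply it to $r\,\eta\circ\delta_{1/r}$, where $\eta\in C^\infty_c$ equals $x$ near $e$. Letting $r\to\infty$ gives $F(G)=0$, and letting $r\to0$ gives $F(\{e\})=0$. By translation, $F$ has no atoms.

We next prove that $F\ast p_t$ is orthogonal to $\ker\mathcal L_3$. Let $\psi\in\ker\mathcal L_3$ have its joint spectrum in a compact subset of $\{\lambda\neq0\}$. Such functions are dense in $\ker\mathcal L_3$, and all their left-invariant derivatives are in $\Leb^2\cap\Leb^\infty$. Set $\chi=Z(2iT)^{-1}\psi$. By \eqref{eqCommutation}, $\mathcal L_1\chi=0$, so that $\Norm{Z\chi}_{\Leb^2}^2=\dualprod{\mathcal L_1\chi}{\chi}=0$. Moreover
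\[
 \bar Z\chi=-\mathcal L_1(2iT)^{-1}\psi=\psi\;.
\]
Taking $\eta=\bar\chi$ in \eqref{eqDivComplex}, we find $\int\bar\psi\dif F=0$. The same holds for $\psi\ast p_t$, which proves the claim. If $\nu$ denotes the joint spectral measure of $F$, defined as in section~\ref{sectionProof}, we thus have $P>0$ $\nu$-almost everywhere, and
\begin{equation}
\label{eqStarNorm}
 \Norm{F}_*^2=\int\abs{P}^{-1}\dif\nu=\int P^{-1}\dif\nu\;.
\end{equation}

By \eqref{eqPowers}, $\mathcal L_2E=12\,w^{3/2}\bar w^{-5/2}$. This holds in the sense of distributions, since the derivatives involved are homogeneous of degree greater than $-Q$. By \eqref{eqFollandStein} with $\gamma=4$,
\[
 PE=24\pi\boldsymbol\delta\;.
\]
Let $E_t=p_t\ast E$. The left-invariant and right-invariant sub-Laplacians agree on distributions that are invariant under the rotations of $\C$, and therefore $\partial_t^2E_t=p_t\ast\Delta_b^2E$. Every left-invariant derivative of $\Delta_b^2E$ is the sum of a compactly supported distribution and a function of $\Leb^2$. Hence $\partial_t^2E_t$ and its left-invariant derivatives are in $\Leb^2$, and $P\partial_t^2E_t=24\pi\Delta_b^2p_t$. As $P$ is injective,
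\[
 \partial_t^2E_t=24\pi Bp_t\;,
\]
where $B=P^{-1}\Delta_b^2$ is bounded on $\Leb^2$ and commutes with left translations. Consequently the function
\[
 \Phi(t)=\iint E_t(h^{-1}g)\dif F(h)\dif\bar F(g)
\]
satisfies
\[
 \Phi''(t)=24\pi\dualprod{B(F\ast p_{t/2})}{F\ast p_{t/2}}=24\pi\int e^{-t\sigma}\sigma^2P^{-1}\dif\nu\ge0\;.
\]
Now $\abs{E_t}\le1$ and $E_t=E_1\circ\delta_{t^{-1/2}}$, with $E_1$ continuous. As $t\to\infty$, we get $\Phi(t)\to E_1(e)\abs{F(G)}^2=0$, and then $\Phi'(t)\to0$ because $\Phi''\ge0$. Two integrations give
\[
 \Phi(t)=24\pi\int e^{-t\sigma}P^{-1}\dif\nu\;.
\]
When $t\to0$, $E_t\to E$ away from $e$. Since $F$ has no atoms, the lemma follows from \eqref{eqStarNorm}, by dominated convergence on the left and monotone convergence on the right.
\end{proof}

For the case of equality we use the Kor\'anyi inversion (see \cite{Goldman}). This is the involution $g\mapsto g^*=(x^*,z^*)$ of $\Hei^1\setminus\{e\}$ defined by
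\[
 x^*=\frac{x}{w(g)}\;,\qquad w(g^*)=\frac1{w(g)}\;.
\]
Since $w(h^{-1}g)=w(g)+\overline{w(h)}-2x\bar x'$, it satisfies
\begin{equation}
\label{eqInversion}
 w\bigl((h^*)^{-1}g^*\bigr)=\frac{w(h^{-1}g)}{w(g)\overline{w(h)}}\;.
\end{equation}
A curve is horizontal if and only if $\dot w=2\bar x\dot x$. In that case
\begin{equation}
\label{eqTangent}
 \frac{\mathrm d}{\mathrm ds}x^*=-\frac{\bar w}{w^2}\dot x=-\frac{E(g^*)}{\abs{w}}\dot x\;,
\end{equation}
and the inverted curve is again horizontal.

\begin{proof}[Proof of Theorem~\ref{theoremLemniscate}]
Since $\abs{E}=1$, Lemma~\ref{lemmaCR} gives $24\pi\Norm{F}_*^2\le\Mass{F}^2$, with equality if and only if
\begin{equation}
\label{eqPhase}
 \tau(g)=E(h^{-1}g)\,\tau(h)\qquad\text{for almost every pair $(g,h)$.}
\end{equation}

Call horizontal line a left translate of a one-dimensional subspace of $V_1$, and let $\ell$ be such a line with $e\notin\ell$. Along $\ell$, $x$ is affine and $w$ is a monic quadratic polynomial in the arclength $s$. Using $1/s$ as a parameter near $e$, we see that $\Gamma=\ell^*\cup\{e\}$ is a smooth embedded closed horizontal curve. By \eqref{eqTangent}, its unit tangent at $g$ is $cE(g)$ for some constant $c$. For distinct $g,h\in\ell^*$, the left-hand side of \eqref{eqInversion} is positive, so that $E(h^{-1}g)=E(g)/E(h)$. Hence \eqref{eqPhase} holds for all pairs of distinct points of $\Gamma$, and $\Gamma$ is extremal. The line $\ell=\{(s,1/4):s\in\R\}$ gives $\Gamma=\Gamma_0$.

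Conversely, let $F\ne0$ satisfy \eqref{eqPhase}. By Fubini's theorem and a left translation, we may assume that $\tau=cE$ almost everywhere. Then \eqref{eqPhase} and \eqref{eqInversion} give $E((h^*)^{-1}g^*)=1$ for almost every pair. The argument of $w$ lies in $[-\pi/2,\pi/2]$, so $E=1$ only where $z=0$. By continuity, $(h^*)^{-1}g^*\in V_1$ for all $g,h\in\supp F\setminus\{e\}$. As in section~\ref{sectionProof}, this places $(\supp F\setminus\{e\})^*$ in a left translate of an abelian subspace of $V_1$, hence in a horizontal line $\ell$.

We apply the constancy theorem to $F_1Y_1+F_2Y_2$, which is a $1$-current without boundary in $\R^3$. If $e\in\ell$, then $\supp F\subset\ell$, which is impossible because $0<\Mass{F}<\infty$. Thus $e\notin\ell$, and $F$ is a multiple of the tangent measure of $\Gamma=\ell^*\cup\{e\}$.

It remains to identify $\Gamma$. Its projection on $\C$ is a regular closed curve of signed area $\oint\mathrm dz=0$, so it is not simple. Therefore two points of $\Gamma$ lie on the same vertical line. Since \eqref{eqPhase} holds for all pairs of distinct points of $\Gamma$, we may repeat the preceding argument after translating the higher of these two points to $e$. The new line $\ell$ then contains a point $(0,z)$ with $z>0$. A rotation and a dilation bring it to $\{(s,1/4):s\in\R\}$, and the same rotation with the inverse dilation brings $\Gamma$ to $\Gamma_0$.
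\end{proof}

\section{Further sharp inequalities}
\label{sectionFurther}

\subsection{Nonzero divergence}
We return to a general group of Heisenberg type. Chanillo and Van Schaftingen \cite[Open problem 1]{CVS} asked whether the divergence, instead of vanishing, may lie in the negative Sobolev space dictated by scaling. Approximation lemmas that lead to estimates of this kind were proved in \cite{WangYung,Curca}. In the Hilbertian scale, allowing such a divergence does not increase the constant in front of the $\Leb^1$ norm.

\begin{theorem}
\label{theoremStrong}
There exists $C<\infty$ such that every $k$-field $F$ satisfies
\[
 \Norm{F}_{-Q/2}\le A_k\Mass{F}+C\Norm{\Div_bF}_{-Q/2-1}\;.
\]
\end{theorem}

\begin{proof}
Let $f=\Div_bF$, and assume that $D=\Norm{f}_{-Q/2-1}$ is finite. Set
\[
 N_t(f)^2=\int_0^\infty(1+t\sigma)^{-2Q}\dif\nu_f(\sigma)\;,
\]
and define $N_t(F)$ in the same way. We claim that the remainder in Lemma~\ref{lemmaIdentity} satisfies
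\begin{equation}
\label{ineqRemainder}
 \abs{\dualprod{f}{F\ast\psi_t}}\le CN_t(f)N_t(F)\;.
\end{equation}
Indeed, composing the convolution by $\psi_t$ on both sides with $(I-t\Delta_b)^Q$ gives the convolution by $\tilde\psi_t$, where $\tilde\psi=(I-\Delta_b)^Q(I-\Delta_b^R)^Q\psi$ and $\Delta_b^R$ is the right-invariant sub-Laplacian. This operator has norm at most $\Norm{\tilde\psi}_{\Leb^1}$ on $\Leb^2$. We obtain \eqref{ineqRemainder} with $f\ast p_r$ and $F\ast p_r$ on the left-hand side, and we let $r\to0$, using that $p_r\ast\psi_t\ast p_r\to\psi_t$ in the Schwartz space. By Tonelli's theorem and \eqref{eqDualNorm}, we also have
\begin{equation}
\label{eqSquare}
 \int_0^\infty N_t(f)^2\,t^{\frac Q2}\dif t=cD^2\;,\qquad\int_0^\infty N_t(F)^2\,t^{\frac Q2-1}\dif t=c'\Norm{F}_{-Q/2}^2\;.
\end{equation}

We first show that $\Norm{F}_{-Q/2}$ is finite. For $R>1$, let
\[
 \Theta(t)=t^{Q/2}\Norm{F\ast p_{t/2}}_{\Leb^2}^2\le p_1(e)\Mass{F}^2\;,\qquad I_R=\int_{1/R}^R\Theta(t)\,\frac{\mathrm dt}t\;.
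\]
Writing $(1+t\sigma)^{-2Q}$ as a Laplace transform, we have
\[
 t^{Q/2}N_t(F)^2=\frac1{\Gamma(2Q)}\int_0^\infty\Theta(st)\,s^{\frac{3Q}2-1}e^{-s}\dif s\;.
\]
Since $\int_{1/R}^R\Theta(st)\dif t/t\le I_R+p_1(e)\abs{\log s}\Mass{F}^2$, it follows that
\[
 \int_{1/R}^RN_t(F)^2\,t^{\frac Q2-1}\dif t\le C\bigl(I_R+\Mass{F}^2\bigr)\;.
\]
Multiply the identity of Lemma~\ref{lemmaIdentity} by $t^{Q/2-1}$ and integrate over $[1/R,R]$. Lemma~\ref{lemmaHeat}~(i), \eqref{ineqRemainder} and the Cauchy--Schwarz inequality give
\[
 I_R\le C\Mass{F}^2+CD\bigl(I_R+\Mass{F}^2\bigr)^{1/2}\;.
\]
Thus $I_R$ is bounded independently of $R$, and $\Norm{F}_{-Q/2}<\infty$.

We may now integrate over $]0,\infty[$. The bound \eqref{ineqKappa} did not use the divergence condition. Together with \eqref{ineqRemainder} and \eqref{eqSquare}, it gives
\[
 \Norm{F}_{-Q/2}^2\le A_k^2\Mass{F}^2+CD\Norm{F}_{-Q/2}\;,
\]
which implies the theorem.
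\end{proof}

\subsection{Bounded solutions}
By duality, Theorem~\ref{theoremStrong} produces bounded representatives with the optimal bound. Let $\mathcal D_0$ be the space of test functions $f$ such that $\int f=\int x_jf=0$ for $1\le j\le m$. For a distribution $\omega$, we define $\Norm{\omega}_{Q/2+1}$ as the supremum of $\dualprod{\omega}{f}$ over the $f\in\mathcal D_0$ with $\Norm{f}_{-Q/2-1}\le1$.

\begin{theorem}
\label{theoremBounded}
Every $\varphi\in C^\infty_c(G;\bigwedge^kV_1)$ can be written as $\varphi=\beta+d_b\omega$, with
\[
 \Norm{\beta}_{\Leb^\infty(G)}\le A_k\Norm{\varphi}_{Q/2}\;,\qquad\Norm{\omega}_{Q/2+1}\le C\Norm{\varphi}_{Q/2}\;.
\]
If $G$ contains a horizontal $k$-sphere, then $A_k$ cannot be lowered, even when no bound is required of $\omega$.
\end{theorem}

\begin{proof}
For $f\in\mathcal D_0$, a Taylor expansion of the $\Leb^2$-valued map $h\mapsto p_t(h^{-1}\,\cdot\,)$ at $e$ gives $\Norm{f\ast p_t}_{\Leb^2}\le Ct^{-Q/4-1}\Norm{f}_{\Leb^1}$ for $t\ge1$, with $C$ depending on the support of $f$. By \eqref{eqDualNorm}, the norm $\Norm{\cdot}_{-Q/2-1}$ is finite and continuous on $\mathcal D_0$.

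If $F\in C^\infty_c(G;\bigwedge^kV_1)$ has integral zero, the components of $\Div_bF$ are in $\mathcal D_0$. By Theorem~\ref{theoremStrong} and the Hahn--Banach theorem, there are $\beta\in\Leb^\infty$ and a linear functional $\omega$ on $\mathcal D_0$ that satisfy the two bounds, and such that for all these $F$,
\[
 \int_G\varphi\cdot F=\int_G\beta\cdot F-\dualprod{\omega}{\Div_bF}\;.
\]
Since $\mathcal D_0$ is closed and of finite codimension, $\omega$ extends to a distribution. Then $\varphi-\beta-d_b\omega$ is a constant $k$-vector $\xi$. As $\xi=d_b(\iota_x\xi/k)$, it can be absorbed in $d_b\omega$ without changing $\omega$ on $\mathcal D_0$.

Finally, any decomposition $\varphi=\beta+d_b\omega$ gives $\int\varphi\cdot F\le\Norm{\beta}_{\Leb^\infty}\Norm{F}_{\Leb^1}$ for every smooth compactly supported divergence-free $F$. The last assertion therefore follows from the optimality in Theorem~\ref{mainTheorem}.
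\end{proof}

\end{document}
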